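# A short proof of the classification of superstable Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that a Coxeter group of finite rank is superstable if and only if all its irreducible components are spherical or affine. In every other case we write down a definable set and an injection of it into itself whose image has infinitely many disjoint conjugates inside the set. Non-superstability then follows by counting types. The argument treats all Coxeter groups at once, including the 2‑spherical ones, and uses no theory of stable groups.

## 1. Introduction

A structure in a countable language is *superstable* if, for every cardinal $\lambda\ge 2^{\aleph_0}$, there are at most $\lambda$ complete types over any set of at most $\lambda$ parameters in any model of its theory. Groups are considered in the language of groups, and "definable" allows parameters.

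**Theorem.** *For a Coxeter system $(W,S)$ of finite rank, the following are equivalent.*

1. *$W$ is superstable.*
2. *Every irreducible component of $(W,S)$ is spherical or affine.*
3. *$W$ has a subgroup of finite index isomorphic to $\mathbb Z^d$ for some $d\ge0$.*

### Previous proofs

The equivalence of (1) and (2) is the first main theorem of Mühlherr, Paolini and Shelah [MPS, Theorem 1.2], who exclude the non-affine 2‑spherical case. The substantial implication is (1)⇒(2). Their argument looks for a non-abelian free subgroup closed under taking $p$-th roots in $W$, inside a virtually free parabolic subgroup of rank three. It then builds a tree of formulas and bounds the number of iterated roots at each level.

The unrestricted statement can be deduced from general theorems in three ways.

* Ould Houcine [OH] proved that a residually finite superstable group is virtually solvable, and Wagner [Wa] improved this to virtually nilpotent. This gives (1)⇒(2), because $W$ is residually finite and contains a non-abelian free group when (2) fails [dlH]. It is the shortest deduction I know of in the literature. However, the quoted theorem contains all the model-theoretic work, and it rests on Lascar rank and the structure theory of superstable groups [BL].
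* Dahmani, Guirardel and Osin [DGO, Theorem 8.1] proved that a group with a non-degenerate hyperbolically embedded subgroup is not superstable. This can be applied to Coxeter groups through the rank-one elements of Caprace and Fujiwara [CF].
* Halevi and Shelah [HS, Appendix A] recently extended Poizat's argument for free groups [Po]. They treat groups commensurable with a finitely generated linear group that has unique roots and is not virtually solvable. They use generic types of superstable groups and the theorem of Hrushovski, Kropholler, Lubotzky and Shalev on powers in linear groups [HKLS].

### What is new

The contribution is a simpler proof of (1)⇒(2), with no case excluded. Its main step is a new criterion, Proposition 2: *a group is not superstable if, for some $n\geq 1$, all its $n$-th powers normalize a subgroup that is a free product of at least three groups of order two.*

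The normalizing condition places a definable set *inside* the free product. Every verification then takes place in that free product, so roots in the ambient group need not be controlled. In a Coxeter group, the required subgroup is generated by the reflections in one coset of a torsion-free normal subgroup of finite index.

The only model theory used for (1)⇒(2) is compactness. There are no ranks, generic types, hyperbolic actions or results on powers in linear groups. The existence of free subgroups is not assumed either.

Two ideas are borrowed. Iterating a word map to produce a tree of definable sets is the method of [MPS]. That congruent reflections have disjoint walls is a familiar observation, used for example in [DJ] to make Coxeter groups act on trees. The implication (3)⇒(1) is folklore, and our proof of it is essentially the one in [MPS].

### Notation and standard facts

Let $(m_{st})$ be the Coxeter matrix. Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$, equipped with the symmetric bilinear form
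$$B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st}),$$
where $\pi/\infty=0$. In the geometric representation, $W$ acts on $V$ preserving $B$. The *roots* are the vectors $w\alpha_s$. The *reflections*, that is, the conjugates of elements of $S$, are the maps
$$s_\alpha(v)=v-2B(\alpha,v)\alpha \qquad(\alpha\text{ a root}).$$
We have $B(\alpha,\alpha)=1$ and $ws_\alpha w^{-1}=s_{w\alpha}$. We use the following textbook facts.

* **(A)** The geometric representation identifies $W$ with a discrete subgroup of $GL(V)$ [Hu, §§5.4, 6.2].
* **(B)** If $B$ is positive semidefinite, then every irreducible component is spherical (finite) or affine. An affine Coxeter group has a lattice of translations of finite index [Hu, §§4.2, 6.4, 6.5].
* **(C)** (Selberg's lemma.) A finitely generated subgroup of $GL(V)$ has a torsion-free normal subgroup of finite index [Al].
* **(D)** (Deodhar, Dyer.) If $H\le W$ is generated by reflections, then $(H,R)$ is a Coxeter system for some possibly infinite set $R$ of reflections of $W$ [De; Dy; Hu, §8.2].
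* **(E)** The group $(\mathbb Z,+)$ is superstable, and so is every structure definable in it (see [Ho]).

We also use that roots in a free group are unique: if $x^k=y^k$ with $k\geq1$, then $x=y$.

## 2. Counting types

**Lemma 1.** *Let $G$ be a group, $X\subseteq G$ a nonempty definable set, and $f\colon G\times G\to G$ a definable map. Suppose there are $g_0,g_1,\ldots\in G$ such that the maps $f_i=f(g_i,\cdot)$ send $X$ injectively into $X$ and the sets $f_i(X)$ are pairwise disjoint. Then $G$ is not superstable.*

*Proof.* Choose $\lambda\ge2^{\aleph_0}$ of countable cofinality, so that $\lambda^{\aleph_0}>\lambda$. The hypotheses are first-order conditions on the individual $g_i$ and on pairs of them. By compactness, some elementary extension contains a family $(g_i)_{i<\lambda}$ with the same properties. Work in that extension.

For a finite sequence $\nu=(i_1,\dots,i_k)$ in $\lambda$, put
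$$X_\nu=f_{i_1}\circ\dots\circ f_{i_k}(X).$$
These sets are nonempty, and they are definable over the $g_i$ together with the finitely many parameters of $X$ and $f$. Since $f_{i_1}\circ\dots\circ f_{i_k}$ is injective on $X$, the sets $X_{(\nu,i)}$ for $i<\lambda$ are pairwise disjoint subsets of $X_\nu$.

Each $\eta\in\lambda^\omega$ therefore gives a decreasing chain $(X_{\eta\restriction k})_{k<\omega}$ of nonempty definable sets, which extends to a complete type. Distinct $\eta$ give distinct types. Thus there are at least $\lambda^{\aleph_0}>\lambda$ types over $\lambda$ parameters. ∎

## 3. The criterion

**Proposition 2.** *Let $G$ be a group with a subgroup*
$$H=\langle R\mid r^2=1\ \ (r\in R)\rangle,\qquad |R|\ge3 .$$
*Suppose there is $n\ge1$ such that $x^n$ normalizes $H$ for every $x\in G$. Then $G$ is not superstable.*

*Proof.* Fix distinct $a,b,c\in R$. We check the hypotheses of Lemma 1 for
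$$X=\{(x^ny^n)\,c\,(x^ny^n)^{-1}: x,y\in G\},\qquad f(g,u)=g\,(uc)^{4n}c\,g^{-1},\qquad g_i=(ba)^{in}.$$
The set $X$ is definable and contains $c$. Since $n$-th powers normalize $H$, it consists of involutions of $H$.

*Each $f_i$ maps $X$ into $X$.* If $u\in X$, then conjugation by $c$ inverts $uc$. Hence $(uc)^{4n}c=(uc)^{2n}c\,(uc)^{-2n}$. So $f_i(u)$ is the conjugate of $c$ by $x^ny^n$, where $x=(ba)^i$ and $y=(uc)^2$.

*Each $f_i$ is injective on $X$.* In terms of the generators $c$ and $x_r=rc$ for $r\ne c$, the defining relations of $H$ become $c^2=1$ and $cx_rc=x_r^{-1}$. Thus $H=F\rtimes\langle c\rangle$, with $F$ free on the $x_r$. An involution $u\in H$ does not lie in $F$, so $uc\in F$. If $u,u'\in X$ and $f_i(u)=f_i(u')$, then $(uc)^{4n}=(u'c)^{4n}$. Uniqueness of roots in $F$ gives $u=u'$.

*The sets $f_i(X)$ are pairwise disjoint.* For $k\in\mathbb Z$, let $\tau_k$ be the transposition of $\mathbb Z\times\{\pm1\}$ that exchanges $(k,1)$ and $(k,-1)$. Let $H$ act on this set by
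$$a(k,\varepsilon)=(-k,\varepsilon),\qquad b(k,\varepsilon)=(1-k,\varepsilon),\qquad c\mapsto\tau_0,$$
with all other generators acting trivially. This respects the relations $r^2=1$, and $ba$ acts as the shift $(k,\varepsilon)\mapsto(k+1,\varepsilon)$.

Every $u\in H$ permutes the pairs $\{k\}\times\{\pm1\}$, so $ucu^{-1}$ acts as some $\tau_k$. For $u\in X$, the element $(uc)^4=(ucu^{-1}\cdot c)^2$ therefore acts as $(\tau_k\tau_0)^2=1$. Consequently $f_i(u)$ acts in the same way as $g_icg_i^{-1}$, namely as $\tau_{in}$. This permutation determines $i$. ∎

## 4. Free products in Coxeter groups

The first step is linear algebra.

**Lemma 3.** *If $B$ is not positive semidefinite, then there are a root $\gamma$ and an element $w\in W$ such that $\gamma,\ w^n\gamma,\ w^{2n}\gamma$ are linearly independent for every $n\ge1$.*

*Proof.* The space $V$ is the orthogonal sum of the spaces belonging to the irreducible components. So we may assume that $(W,S)$ is irreducible.

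We first show that $|B(\alpha,\beta)|>1$ for some roots $\alpha,\beta$. Suppose not, and put $\bar V=V/\operatorname{rad}B$. The functionals $B(\alpha_s,\cdot)$ span the dual of $\bar V$, so the images of the roots form a bounded subset of $\bar V$. This subset spans $\bar V$ and is $W$-invariant. Hence the image of $W$ in $GL(\bar V)$ has compact closure, and it preserves an inner product $\langle\cdot,\cdot\rangle$. Expanding $\langle s\alpha_s,sv\rangle=\langle\alpha_s,v\rangle$ gives
$$\langle\alpha_s,v\rangle=\langle\alpha_s,\alpha_s\rangle\,B(\alpha_s,v)\qquad(s\in S,\ v\in\bar V).$$
By symmetry, $\langle\alpha_s,\alpha_s\rangle=\langle\alpha_t,\alpha_t\rangle$ whenever $B(\alpha_s,\alpha_t)\ne0$. By irreducibility, these positive numbers are all equal. So on $\bar V$ the form $B$ is a positive multiple of $\langle\cdot,\cdot\rangle$, contrary to the hypothesis.

Fix such roots $\alpha,\beta$, and put $U=\mathbb R\alpha+\mathbb R\beta$ and $w=s_\alpha s_\beta$. The Gram determinant $1-B(\alpha,\beta)^2$ is nonzero, so $U$ is a plane and $V=U\oplus U^\perp$. The element $w$ fixes $U^\perp$ pointwise. On $U$ it has determinant $1$ and trace $4B(\alpha,\beta)^2-2>2$, so its eigenvalues there are $\mu$ and $\mu^{-1}$ for some real $\mu>1$.

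We have $U\ne V$, because $B$ is positive semidefinite when $|S|\le2$. If every $\alpha_s$ lay in $U\cup U^\perp$, the Coxeter diagram would therefore be disconnected. Choose a root $\gamma\notin U\cup U^\perp$, and write
$$\gamma=\gamma_++\gamma_-+\gamma_0$$
according to the eigenvalues $\mu,\mu^{-1},1$ of $w$. Then $\gamma_0\ne0$, and at least one of $\gamma_+,\gamma_-$ is nonzero.

If $\gamma_-=0$, then the roots $w^{-k}\gamma=\mu^{-k}\gamma_++\gamma_0$ are pairwise non-proportional and converge as $k\to\infty$. Their reflections are then distinct elements of $W$ converging in $GL(V)$, which contradicts (A). The case $\gamma_+=0$ is excluded in the same way, using $w^k\gamma$.

So all three components of $\gamma$ are nonzero. Since $\mu^n,\mu^{-n},1$ are distinct, the Vandermonde determinant shows that $\gamma,w^n\gamma,w^{2n}\gamma$ are independent. ∎

**Proposition 4.** *If $B$ is not positive semidefinite, then $G=W$ satisfies the hypotheses of Proposition 2.*

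*Proof.* By (A) and (C), $W$ has a torsion-free normal subgroup $\Gamma$ of finite index $n$. Take $\gamma$ and $w$ from Lemma 3, put $t=s_\gamma$, and let
$$H=\langle\, r : r \text{ is a reflection and } r\in t\Gamma\,\rangle .$$
Conjugation by an element of $\Gamma$ preserves both the coset $t\Gamma$ and the set of reflections. So $\Gamma$ normalizes $H$. In particular, $x^n$ normalizes $H$ for every $x\in W$.

By (D), $(H,R)$ is a Coxeter system for some set $R$ of reflections. Since $H\subseteq\Gamma\cup t\Gamma$ and $\Gamma$ contains no involution, we have $R\subseteq t\Gamma$. For distinct $r,r'\in R$, the product $rr'$ is thus a nontrivial element of $\Gamma$, and so has infinite order. The Coxeter presentation of $H$ is therefore $\langle R\mid r^2=1\ (r\in R)\rangle$.

It remains to show that $|R|\ge3$. Let $P$ be the sum of the lines $(r-1)V$ for $r\in R$. Every $r\in R$ preserves $P$ and acts trivially on $V/P$, so the same holds for every element of $H$. Hence $P$ contains the roots of all reflections in $H$. The reflections $t$, $w^ntw^{-n}$ and $w^{2n}tw^{-2n}$ lie in $H$, and their roots $\gamma,w^n\gamma,w^{2n}\gamma$ are independent. So $|R|\ge\dim P\ge3$. ∎

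## 5. Proof of the Theorem

**(1)⇒(2).** If $W$ is superstable, then $B$ is positive semidefinite by Propositions 2 and 4. Now apply (B).

**(2)⇒(3).** The group $W$ is the direct product of its components. By (B), each of them has a finitely generated free abelian subgroup of finite index, which is trivial in the spherical case.

**(3)⇒(1).** After passing to the normal core, we may assume that the subgroup $\mathbb Z^d$ is normal in $W$. Choose coset representatives $q_1,\dots,q_k$. Conjugation by $q_i$ acts on $\mathbb Z^d$ by an integer matrix $A_i$. Also $q_iq_j=z_{ij}\,q_{i*j}$ for some $z_{ij}\in\mathbb Z^d$ and some index $i*j$. Identifying $vq_i$ with $(v,i)\in\mathbb Z^d\times\{1,\dots,k\}$, the multiplication of $W$ becomes
$$(v,i)(v',j)=(v+A_iv'+z_{ij},\ i*j).$$
This operation is definable in $(\mathbb Z,+)$ with the parameter $1$. By (E), $W$ is superstable. ∎
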